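\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Fractional susceptibility via bounded variation]
{On fractional susceptibility via bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Aspenberg, Baladi,
Lepp\"anen, and Persson on perturbations of a mixing piecewise expanding
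unimodal map. Their theorem says that the fractional susceptibility function
of order $\eta\in(0,1)$ converges beyond the unit disc, and that its value
at $1$ is the Marchaud derivative of the response. We obtain the whole
statement, for the same perturbations and the same $L^q$ observables, on a
disc which is at least as large. Fractional Sobolev spaces and spectral
perturbation theory are replaced by the classical Lasota--Yorke inequality
and H\"older's inequality. All dynamical estimates used are proved in the
text.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{From linear to fractional response}

Let $(f_t)$ be a family of maps with physical measures $\mu_t$, and let
$\phi$ be an observable. How regular is the response
$\RR_\phi(t)=\int\phi\,\D\mu_t$? For smooth hyperbolic systems it is
differentiable \cite{Ru}, and its derivative is the value at $z=1$ of a
power series called the susceptibility function.

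For piecewise expanding unimodal maps, $\mu_t$ has a density $\rho_t$, fixed
by the transfer operator $\LL_t$, and the answer is different. Keller's
bound $\|\rho_t-\rho_0\|_1=O(|t|\,|\log|t||)$ from \cite{Ke} cannot be
improved in general \cite{Ba}. The response is differentiable in directions
tangent to the topological class \cite{BS}, but it typically fails to be
Lipschitz in the other directions \cite{dLS}.

Aspenberg, Baladi, Lepp\"anen, and Persson \cite{ABLP} showed that a response
formula survives for every order of differentiation $\eta<1$. They introduced
a power series $\Psi_\phi(\eta,z)$, proved that its radius of convergence
exceeds $1$, and identified $\Psi_\phi(\eta,1)$ with a fractional derivative
of $\RR_\phi$. Such series were studied for smooth unimodal families by
Baladi and Smania \cite{BS3} and by Sedro \cite{Se1,Se2}.

The proof in \cite{ABLP}, which is the only one we know of, takes place in
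the Sobolev spaces $\mathcal H^{\tau,p}$. It calls on Thomine's bound for the
essential spectral radius, on multiplier and localisation theorems of
Strichartz and Triebel, on complex interpolation and Sobolev embeddings, and
on the Keller--Liverani theorem \cite{KL}. It also requires a uniform
Lasota--Yorke inequality and a perturbation estimate for these spaces.
Sedro also obtains the required power of $|t|$ from a Sobolev perturbation
estimate.

\subsection{Informal account of the result and its proof}

We prove the main theorem of \cite{ABLP} (Theorem~\ref{thm:main} below)
without any of these tools. The coefficient of $z^k$ in $\Psi_\phi(\eta,z)$
is, up to a constant,
\[
 \int_\bR\Bigl(\int\phi\,\LL_t^kg_t\,\D x\Bigr)
 \frac{\sign(t)}{|t|^{1+\eta}}\,\D t\,,
 \qquad\text{where}\quad g_t=(\LL_t-\LL_0)\rho_0\,.
\]
For $\phi\in L^q$ and $1/p+1/q=1$, the theorem therefore reduces to a bound
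\begin{equation}\label{eq:informal}
 \|\LL_t^kg_t\|_p\le C\,r^{-k}\,|t|^{1/p}
\end{equation}
with a suitable $r>1$. We get \eqref{eq:informal} from two properties of
$g_t$: its variation is bounded, and its $L^1$ norm is $O(|t|)$. The
Lasota--Yorke inequality then bounds the variation of $\LL_t^kg_t$ by
$C(\lambda^{-k}+|t|)$, where $\lambda$ is an expansion rate. As long as
$\lambda^{-k}\ge|t|$, the inequality
$\|u\|_p\le\|u\|_1^{1/p}\|u\|_\infty^{1/q}$ gives \eqref{eq:informal} with
$r=\lambda^{1/q}$. After that time the variation is itself $O(|t|)$, and
exponential mixing, at a rate $\kappa<1$, takes over.

Separating these two periods is what gives the full radius
$\min(\Lambda^{1-\eta},\kappa^{-1})$ of \cite{ABLP}. Interpolating directly
between the $L^1$ bound and the mixing bound would give only
$\kappa^{-(1-\eta)}$.

Our contribution is this argument, Proposition~\ref{prop:key}. The idea of
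cutting at a time of order $|\log|t||$ is the one behind Keller's bound
\cite{Ke}; see also \cite{dLS}. The three lemmas which feed the proposition
are, in substance, classical facts about bounded variation. We give short
proofs of all three, with their sources, so that no result from dynamics has
to be quoted.

Section~\ref{sec:statements} contains the definitions and statements. In
Section~\ref{sec:BV} we state the three lemmas and prove two of them. The
remaining one, the uniform Lasota--Yorke inequality, is proved in
Appendix~\ref{app:LY}. Section~\ref{sec:proofs} establishes
\eqref{eq:informal} and deduces the theorem. The letter $C$ stands for
constants, not always the same, which never depend on $t$.

\section{Definitions and statement of the results}\label{sec:statements}

\subsection{The fractional susceptibility functions}

We follow the setting of \cite[\S2.1]{ABLP}. Let $I=[-1,1]$ and
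$c\in(-1,1)$. A \emph{piecewise $C^2$ unimodal map} is a continuous map
$f\colon I\to I$, increasing on $I_+=[-1,c]$ and decreasing on $I_-=[c,1]$,
whose two branches extend to $C^2$ maps $f_\pm$ on neighbourhoods
$\tilde I_\pm$ of $I_\pm$. It is \emph{expanding} if $\inf|f_\pm'|>1$. In
that case, let $\lambda_n(f)$ be the infimum of $|(f^n_{\vec\sigma})'|$ over
all compositions $f^n_{\vec\sigma}$ of $n$ branches $f_\pm$ and all points
where they are defined. Put $\lambda_0(f)=1$ and
$\Lambda(f)=\lim_n\lambda_n(f)^{1/n}>1$.

The map $f$ is \emph{mixing} if it is topologically mixing on its invariant
core $K=[f^2(c),f(c)]$. If $c$ is periodic, we write $P$ for its minimal
period and $\beta$ for the smaller of the two one-sided values of
$|(f^P)'(c)|$. The map is \emph{good} if $c$ is not periodic or if
$\beta>2$.

\begin{defn}[$C^2$ perturbation]
A $C^2$ perturbation of $f=f_0$ is a family\footnote{Measurability in $t$ is
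understood, as the integrals below require it.} $(f_t)_{|t|\le\ve}$ of
piecewise $C^2$ unimodal maps, with the same $c$ and $\tilde I_\pm$, whose
branches $f_{t,\pm}$ are uniformly bounded in $C^2$ and satisfy
$\|f_{t,\pm}-f_\pm\|_{C^1}=O(|t|)$ as $t\to0$.
\end{defn}

We shall assume that $f$ is good or that every $f_t$ is topologically
conjugate to $f$. This leaves three cases:
\begin{enumerate}[(i)]
\item $c$ is not periodic for $f$;
\item $c$ is periodic, and every $f_t$ is conjugate to $f$;
\item $c$ is periodic, $\beta>2$, and (ii) fails.
\end{enumerate}
The constant $\Lambda$ of \cite[Definition~2.1]{ABLP} is
$\inf_{|t|<\ve}\Lambda(f_t)$ in cases (i) and (ii), and
$2^{-1/P}\inf_{|t|<\ve}\Lambda(f_t)$ in case (iii). It is convenient to use
instead
\[
 \Lambda_*=\begin{cases}
 \Lambda(f)&\text{in cases (i) and (ii)}\,,\\
 \min\bigl(\Lambda(f),(\beta/2)^{1/P}\bigr)&\text{in case (iii)}\,.
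 \end{cases}
\]
Then $\Lambda_*>1$. Also $\Lambda_*\ge\Lambda$, because in case (iii) we have
$\lambda_{kP}(f)\le\beta^k$, and so $\Lambda(f)\le\beta^{1/P}$.

For small $t$, the map $f_t$ has a unique invariant probability density
$\rho_t$ (this is reproved in \S\ref{ss:mixing}). It is fixed by the transfer
operator
\[
 \LL_tg(x)=\sum_{f_t(y)=x}\frac{g(y)}{|f_t'(y)|}\,.
\]
For $0<\eta<1$, the two-sided \emph{Marchaud derivative} at $0$ of a function
$R$ on $\bR$ is
\[
 M^\eta R|_{t=0}=\int_\bR\bigl(R(t)-R(0)\bigr)w_\eta(t)\,\D t\,,
 \qquad
 w_\eta(t)=\frac{\eta}{2\Gamma(1-\eta)}\,\frac{\sign(t)}{|t|^{1+\eta}}\,.
\]
This involves all real $t$. Given $\ve_1\in(0,\ve)$, we therefore
\emph{truncate the family at $\ve_1$}, redefining $f_t=f_{\pm\ve_1}$ for
$\pm t\ge\ve_1$. With $g_t=(\LL_t-\LL_0)\rho_0$, the \emph{fractional
susceptibility function} and its \emph{frozen} version are the formal series
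\begin{align*}
 \Psi_\phi(\eta,z)&=\sum_{k=0}^\infty z^k\int_I\phi
   \int_\bR(\LL_t^kg_t)\,w_\eta(t)\,\D t\,\D x\,,\\
 \Psi^\fr_\phi(\eta,z)&=\sum_{k=0}^\infty z^k\int_I\phi
   \int_\bR(\LL_0^kg_t)\,w_\eta(t)\,\D t\,\D x\,.
\end{align*}

Since $\Lambda_*\ge\Lambda$, the following statement contains
\cite[Theorem~2.3]{ABLP}.

\begin{theorem}[Aspenberg--Baladi--Lepp\"anen--Persson]\label{thm:main}
Let $f$ be a mixing piecewise $C^2$ expanding unimodal map, and let
$(f_t)_{|t|\le\ve}$ be a $C^2$ perturbation of it. Suppose that $f$ is good,
or that every $f_t$ is topologically conjugate to $f$. There are $\kappa<1$,
depending only on $f$, and $\ve_1\in(0,\ve)$, such that the family truncated
at $\ve_1$ has the following properties for all $\eta\in(0,1)$, all
$q>(1-\eta)^{-1}$, and all $\phi\in L^q(I)$.
\begin{enumerate}[(a)]
\item The integrals defining $\Psi_\phi(\eta,z)$ and $\Psi^\fr_\phi(\eta,z)$
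converge absolutely, and both series are holomorphic in the disc
$|z|<\min(\Lambda_*^{1-\eta},\kappa^{-1})$.
\smallskip
\item $\Psi_\phi(\eta,1)=M^\eta\bigl(\int_I\phi\,\rho_t\,\D x\bigr)\big|_{t=0}$.
\smallskip
\item $\Psi^\fr_\phi(\eta,z)=\int_I\phi\cdot(1-z\LL_0)^{-1}
\bigl(M^\eta(\LL_t\rho_0)|_{t=0}\bigr)\,\D x$ whenever $|z|\le1$.
\end{enumerate}
\end{theorem}

In (c), $(1-z\LL_0)^{-1}G$ denotes the solution $H\in L^1(I)$ of
$H-z\LL_0H=G$ with $\int H\,\D x=0$. We shall see that it exists, is unique,
and lies in the space $L^p$ with $1/p+1/q=1$.

\subsection{Other kernels and complex orders}

The proof uses nothing about the kernel $w_\eta$ except its size. It
therefore also gives the following (compare
\cite[Theorem~2.6, Corollary~2.7]{ABLP}).

\begin{corollary}[General kernels and holomorphy in $(\eta,z)$]\label{cor}
In the setting of Theorem~\ref{thm:main}, let $1<q<\infty$, let
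$1/p+1/q=1$, and let $\phi\in L^q(I)$.
\begin{enumerate}[(1)]
\item Claims (a)--(c) hold, with the radius
$\min(\Lambda_*^{1/q},\kappa^{-1})$, if $w_\eta$ is replaced throughout by
any measurable $w\colon\bR\to\bC$ such that
$\int\min(1,|t|)^{1/p}|w(t)|\,\D t<\infty$.
\item The functions $\Psi_\phi$ and $\Psi_\phi^\fr$ are holomorphic on the set
of $(\eta,z)\in\bC^2$ such that $0<\Re\eta<1/p$ and
$|z|<\min(\Lambda_*^{1-\Re\eta},\kappa^{-1})$.
\end{enumerate}
\end{corollary}

\section{Transfer operators and bounded variation}\label{sec:BV}

From now on, the hypotheses of Theorem~\ref{thm:main} are in force. We fix
$\ve_0\in(0,\min(1,\ve))$ such that $|f_t'|>1$ and
$\|f_{t,\pm}-f_\pm\|_{C^1}\le C|t|$ for $|t|\le\ve_0$. In this section and in
the appendix, $|t|\le\ve_0$ and functions are real-valued.

\subsection{Basic properties}

Extend $g\in L^1(I)$ by zero, and let $\|g\|_{BV}$ be its variation on $\bR$,
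that is, the total mass of its distributional derivative. Let $BV$ be the
Banach space on which this norm is finite, and let $BV_0$ be the subspace of
functions with zero integral. We have $\|g\|_p\le\|g\|_{BV}$ for
$1\le p\le\infty$. By Helly's selection theorem, closed balls of $BV$ are
compact in $L^1$.

If $J\subset I$ is an interval, the boundary values of $g|_J$ are bounded by
the variation of $g$ to the left and to the right of $J$, respectively. So
$\|1_Jg\|_{BV}\le\|g\|_{BV}$, and the Leibniz rule gives, for
$v\in C^1(\bar J)$,
\begin{equation}\label{eq:leibniz}
 \|1_J\,v\,g\|_{BV}\le\sup_J|v|\cdot\|g\|_{BV}
 +\sup_J|v'|\cdot\int_J|g|\,\D x\,.
\end{equation}
The operator $\LL_t$ is positive and satisfies
$\int\psi\,\LL_tg\,\D x=\int(\psi\circ f_t)\,g\,\D x$. Thus it preserves
integrals, and $\|\LL_tg\|_1\le\|g\|_1$. Variation is invariant under monotone
changes of variable, so \eqref{eq:leibniz}, applied to each branch, gives
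$\|\LL_tg\|_{BV}\le C\|g\|_{BV}$.

\subsection{Uniform mixing}\label{ss:mixing}

The first lemma is the inequality of Lasota and Yorke \cite{LY}, in a form
uniform in $t$ (cf.\ \cite{Ke,BY}). Its proof is in Appendix~\ref{app:LY}.

\begin{lemma}[Uniform Lasota--Yorke inequality]\label{lem:LY}
For each $\lambda\in(1,\Lambda_*)$ there are $C$ and
$\ve_\lambda\in(0,\ve_0]$ such that
\[
 \|\LL_t^ng\|_{BV}\le C\lambda^{-n}\|g\|_{BV}+C\|g\|_1\,,
 \qquad\forall\,|t|\le\ve_\lambda\,,\ n\ge0\,,\ g\in BV\,.
\]
\end{lemma}

The second lemma goes back to Keller \cite{Ke}. Its proof is in
\S\ref{ss:pert}.

\begin{lemma}[Perturbation bound in $L^1$]\label{lem:pert}
There is $C$ such that $\|(\LL_t-\LL_0)g\|_1\le C|t|\,\|g\|_{BV}$ for all
$|t|\le\ve_0$ and $g\in BV$.
\end{lemma}

For the third, define the mixing rate $\theta$ of the single map $f$ by
\[
 a_m=\sup\{\,\|\LL_0^mg\|_1\mid g\in BV_0\,,\ \|g\|_{BV}\le1\,\}\,,
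 \qquad\theta=\limsup_{m\to\infty}a_m^{1/m}\,.
\]

\begin{lemma}[Uniform mixing rate]\label{lem:mix}
We have $\theta<1$. For each $\kappa$ with
$\max(\theta,\Lambda_*^{-1})<\kappa<1$, there are $C$ and $\ve_1\in(0,\ve_0]$
such that
\[
 \|\LL_t^ng\|_{BV}\le C\kappa^n\|g\|_{BV}\,,
 \qquad\forall\,|t|\le\ve_1\,,\ n\ge0\,,\ g\in BV_0\,.
\]
\end{lemma}

This is usually deduced from the spectral results of \cite{HK,KL}. We use
instead a standard cancellation argument of Doeblin type, followed by a
recursion like those of Galatolo, Nisoli, and Saussol \cite{GNS} and of
Galatolo \cite{Ga}.

\begin{proof}
\emph{Step 1: $a_m\to0$.}
First, every orbit starting in $(-1,1)$ enters the core $K$. Indeed, $f$ maps
$(-1,1)$ into $(-1,f(c)]$. Also $c\in K$, since $f$ cannot map $K$ into itself
monotonically while expanding it. So to the left of $K$ we have
$f(x)+1\ge\lambda_1(f)(x+1)$, and no orbit stays in $(-1,f^2(c))$.

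Let $g\in BV_0$. By Lemma~\ref{lem:LY} and Helly's theorem, the sequence
$\LL_0^ng$ has an $L^1$ limit point $h\in BV_0$. It vanishes outside $K$,
because
$\int_{I\setminus K}|\LL_0^ng|\le\int_{f^{-n}(I\setminus K)}|g|\to0$.
Since $\|\LL_0^ng\|_1$ is nonincreasing,
\begin{equation}\label{eq:isom}
 \|\LL_0^mh\|_1=\|h\|_1=\lim_{n\to\infty}\|\LL_0^ng\|_1\,,
 \qquad\forall\,m\ge0\,.
\end{equation}
Suppose $h\ne0$. As $h$ has zero integral and is continuous off a countable
set, it is positive on some open interval $U_+\subset K$ and negative on some
open interval $U_-\subset K$. By topological mixing, for large $m$ each of the
intervals $f^m(U_\pm)$ meets both outer thirds of $K$, and so contains the
middle third. There, the images under $\LL_0^m$ of the positive and negative
parts of $h$ are both nonzero, and they partly cancel. Thus
$\|\LL_0^mh\|_1<\|h\|_1$, contradicting \eqref{eq:isom}.

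Hence $\|\LL_0^ng\|_1\to0$. The convergence is uniform on the unit ball of
$BV_0$, because this ball is compact in $L^1$ and the $\LL_0^n$ have norm at
most one on $L^1$.

\smallskip
\emph{Step 2: the recursion.}
Let $\lambda\in(1,\Lambda_*)$ and $|t|\le\ve_\lambda$, and let $A_n$ be the
norm of $\LL_t^n$ on $BV_0$. By Lemma~\ref{lem:LY}, $A_n\le C$. Telescoping,
and using Lemmas~\ref{lem:pert} and~\ref{lem:LY}, we find
\[
 \|(\LL_t^m-\LL_0^m)g\|_1\le\sum_{j=0}^{m-1}\|(\LL_t-\LL_0)\LL_0^jg\|_1
 \le Cm|t|\,\|g\|_{BV}\,.
\]
For $n\ge l+m$, apply Lemma~\ref{lem:LY} to the last $l$ iterates in
$\LL_t^n$, and the above bound to the $m$ iterates before them. This gives
\begin{equation}\label{eq:rec}
 A_n\le C_0\lambda^{-l}A_{n-l}+C_0(a_m+m|t|)A_{n-l-m}\,,
\end{equation}
with $C_0$ independent of $l$, $m$, $n$, and $t$. For $t=0$, $l=m$, and $m$
large, Step~1 yields $A_{2m}<1$. Since $A_n$ is submultiplicative and
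dominates $a_n$ when $t=0$, we get $\theta<1$.

Now let $\kappa$ be as in the statement, and take
$\lambda\in(\kappa^{-1},\Lambda_*)$. Choose $l$, then $m$, then
$\ve_1\le\ve_\lambda$, so that
\[
 C_0\lambda^{-l}\le\tfrac12\kappa^l\,,\qquad
 C_0(a_m+m\ve_1)\le\tfrac12\kappa^{l+m}\,.
\]
For $|t|\le\ve_1$ and $n\ge l+m$, \eqref{eq:rec} says that $\kappa^{-n}A_n$ is
at most the average of two earlier terms of the same sequence. Therefore
$\kappa^{-n}A_n\le\max_{j<l+m}\kappa^{-j}A_j\le C$ for all $n$.
\end{proof}

For a given $f$, the constant $\Lambda_*$ takes at most two values as the
perturbation varies. We may thus fix $\kappa$ in Lemma~\ref{lem:mix} depending
only on $f$. This $\kappa$ and the corresponding $\ve_1$ are the constants of
Theorem~\ref{thm:main}.

We record two consequences, for $|t|\le\ve_1$. By density of $BV_0$,
\begin{equation}\label{eq:exact}
 \|\LL_t^nh\|_1\to0\quad\text{for every $h\in L^1(I)$ with }
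 \int h\,\D x=0\,.
\end{equation}
So $f_t$ has at most one invariant probability density. Next, if $g\in BV$ is
a probability density, the increments $\LL_t^n(\LL_tg-g)$ are summable in
$BV$. Hence $\LL_t^ng$ converges in $BV$, and its limit is the invariant
density $\rho_t$. In particular $\rho_0\in BV$, and the choice $g=\rho_0$
gives
\begin{equation}\label{eq:telescope}
 \rho_t-\rho_0=\sum_{k=0}^\infty\LL_t^kg_t\qquad\text{in }BV\,.
\end{equation}

\subsection{Proof of the perturbation Lemma~\ref{lem:pert}}\label{ss:pert}

Let $\psi$ be continuous with $|\psi|\le1$, let $\Phi$ be a primitive of
$\psi$, and put $u=\Phi\circ f_t-\Phi\circ f$. Then $u$ is Lipschitz,
$|u|\le|f_t-f|\le C|t|$, and, away from $c$,
\[
 \psi\circ f_t-\psi\circ f=\frac{u'+(f'-f_t')\,\psi\circ f_t}{f'}\,.
\]
Multiply by $g$ and integrate the term containing $u'$ by parts. The boundary
terms are included in our $BV$ norm, so
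\[
 \Bigl|\int\psi\,(\LL_t-\LL_0)g\,\D x\Bigr|
 \le\|u\|_\infty\|g/f'\|_{BV}+\|f'-f_t'\|_\infty\|g\|_1
 \le C|t|\,\|g\|_{BV}\,,
\]
where we used \eqref{eq:leibniz} on $I_\pm$. Take the supremum over
$\psi$.\qed

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}
\label{sec:proofs}

In this section the family is truncated at $\ve_1$, so that
Lemmas~\ref{lem:pert} and~\ref{lem:mix} and the identity
\eqref{eq:telescope} hold for all $t\in\bR$.

\subsection{The main estimate}

\begin{proposition}[Joint bound in $k$ and $t$]\label{prop:key}
Let $1<q<\infty$, let $1/p+1/q=1$, and let
$1<r<\min(\Lambda_*^{1/q},\kappa^{-1})$. There is $C$ such that
\[
 \|\LL_s^kg_t\|_p\le C\,r^{-k}\min(1,|t|)^{1/p}\,,
 \qquad\forall\,k\ge0\,,\ t\in\bR\,,\ s\in\{0,t\}\,.
\]
\end{proposition}

\begin{proof}
Put $\lambda=r^q\in(1,\Lambda_*)$ and $u_k=\LL_s^kg_t\in BV_0$. Since
$\|g_t\|_{BV}\le C$, Lemma~\ref{lem:mix} gives
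$\|u_k\|_p\le C\kappa^k\le Cr^{-k}$, which settles the case
$|t|\ge\ve_\lambda$. As $g_0=0$, we may assume $0<|t|<\ve_\lambda$. Then
Lemmas~\ref{lem:pert} and~\ref{lem:LY} give
\[
 \|u_k\|_1\le C|t|\,,\qquad\|u_k\|_{BV}\le C(\lambda^{-k}+|t|)\,.
\]
Let $n$ be the least integer with $\lambda^{-n}\le|t|$. For $k\le n$ we have
$|t|<\lambda^{1-k}$, so $\|u_k\|_{BV}\le C\lambda^{-k}$, and
\[
 \|u_k\|_p\le\|u_k\|_1^{1/p}\|u_k\|_\infty^{1/q}
 \le C|t|^{1/p}\lambda^{-k/q}=Cr^{-k}|t|^{1/p}\,.
\]
For $k>n$ we apply Lemma~\ref{lem:mix} to $u_n$, and find
\[
 \|u_k\|_p\le C\kappa^{k-n}\|u_n\|_{BV}\le Cr^{n-k}\lambda^{-n}
 =Cr^{-k}\lambda^{-n/p}\le Cr^{-k}|t|^{1/p}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $1<r<\min(\Lambda_*^{1-\eta},\kappa^{-1})$. Since $I$ is bounded, we may
lower $q$, keeping $q>(1-\eta)^{-1}$, until $q<\infty$ and
$r<\Lambda_*^{1/q}$. The conjugate exponent satisfies $1/p>\eta$, so
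$\min(1,|t|)^{1/p}|w_\eta(t)|$ is integrable on $\bR$.
Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:integrated}
 \int_\bR\bigl(\|\LL_t^kg_t\|_p+\|\LL_0^kg_t\|_p\bigr)\,|w_\eta(t)|\,\D t
 \le Cr^{-k}\,,\qquad\forall\,k\ge0\,.
\end{equation}
By H\"older's inequality, the coefficient of $z^k$ in either series is an
absolutely convergent double integral, of modulus at most
$C\|\phi\|_q\,r^{-k}$. Both series thus converge for $|z|<r$. As $r$ was
arbitrary, (a) follows.

\smallskip
Claim (b) comes from \eqref{eq:telescope}, as in \cite{ABLP}. The bound
\eqref{eq:integrated} allows us to exchange the sum and the integrals, so
\[
 \Psi_\phi(\eta,1)
 =\int_\bR\Bigl(\int_I\phi\sum_{k=0}^\infty\LL_t^kg_t\,\D x\Bigr)w_\eta(t)\,\D t
 =\int_\bR\Bigl(\int_I\phi\,(\rho_t-\rho_0)\,\D x\Bigr)w_\eta(t)\,\D t\,.
\]
The last integral converges absolutely, and it is the Marchaud derivative
in (b).

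\smallskip
For (c), put $G=M^\eta(\LL_t\rho_0)|_{t=0}=\int_\bR g_t\,w_\eta(t)\,\D t$. By
\eqref{eq:integrated} with $k=0$, this integral converges absolutely, in $L^p$
and almost everywhere, and $\int G\,\D x=0$. Since $\LL_0^k$ is a finite sum
over preimages, $\LL_0^kG=\int_\bR(\LL_0^kg_t)\,w_\eta(t)\,\D t$, and so
$\|\LL_0^kG\|_p\le Cr^{-k}$. For $|z|\le1$, the series
$H=\sum_kz^k\LL_0^kG$ therefore converges in $L^p$, and
\[
 H-z\LL_0H=G\,,\qquad\int_IH\,\D x=0\,,\qquad
 \int_I\phi\,H\,\D x=\Psi_\phi^\fr(\eta,z)\,.
\]
Finally, the difference $h$ of two solutions in $L^1$ with zero integral
satisfies $h=z^n\LL_0^nh$ for all $n$. Hence $h=0$, by \eqref{eq:exact}
applied to its real and imaginary parts.\qed

\subsection{Proof of Corollary~\ref{cor}}

Under the hypothesis of (1), Proposition~\ref{prop:key} gives
\eqref{eq:integrated}, with $w$ in place of $w_\eta$, for every
$1<r<\min(\Lambda_*^{1/q},\kappa^{-1})$. The rest of the proof above is
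unchanged.

For (2), let $(\eta_0,z_0)$ belong to the set in question. Choose
$r>\max(1,|z_0|)$ and lower $q$ as above, with $\Re\eta_0$ in place of $\eta$.
For $\eta$ near $\eta_0$, the functions $\min(1,|t|)^{1/p}|w_\eta(t)|$ have a
common integrable majorant, and $w_\eta(t)$ is holomorphic in $\eta$. So each
coefficient is holomorphic in $\eta$, and \eqref{eq:integrated} holds
uniformly. Both series then converge uniformly near $(\eta_0,z_0)$.\qed

\appendix

\section{Proof of the uniform Lasota--Yorke inequality
(Lemma~\ref{lem:LY})}\label{app:LY}

We apply the argument of \cite{LY} on a partition independent of $t$. The
count near a periodic turning point follows the idea of \cite{BY}, which is
also used in \cite[Appendix~B]{ABLP}.

Given $N\ge1$, call \emph{laps} of an interval $U\subset I$ the intervals into
which it is cut by the points $y$ such that $f_t^j(y)=c$ for some
$0\le j<N$. On each lap, $f_t^N$ is monotone and $C^2$. Put
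\[
 S_t(U)=\sum_{J\text{ lap of }U}\ \sup_J\frac1{|(f_t^N)'|}\,.
\]
We claim that, if $N$ is large enough, every $x\in I$ has a neighbourhood $U$
in $I$ such that
\begin{equation}\label{eq:claim}
 S_t(U)\le\tfrac13\lambda^{-N}\qquad\text{for all small }t\,.
\end{equation}

Fix $N$ and $x$, and call $j\in[0,N)$ a \emph{visit} if $f^j(x)=c$. If $U$ and
$t$ are small enough, then $f_t^j(U)$, for $j<N$, can contain $c$ only when $j$
is a visit. Each visit at most doubles the number of laps. Moreover, by $C^1$
convergence of the branches, on each lap we have
$|(f_t^N)'|\ge\frac12|(f^N_{\vec\sigma})'(x)|$ for some choice $\vec\sigma$ of
branches along the orbit of $x$.

If there is at most one visit, as always happens in case (i), then there are
at most two laps, and $S_t(U)\le4/\lambda_N(f)$.

The same bound holds in case (ii). Indeed, a conjugacy preserves the turning
point, so $f_t^P(c)=c$. There is a neighbourhood $W$ of $c$, independent of
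small $t$, in which $f_t^P$ is strictly monotone on either side of $c$. So $c$
is the only point of $W$ that $f_t^P$ sends to $c$. For small $U$ and $t$, a
point of $U$ which hits $c$ at some visit must then have hit it at the first
visit. Again there are at most two laps.

In case (iii), let the visits be $j,j+P,\dots,j+kP$, so that $j+kP\ge N-P$.
There are at most $2^{k+1}$ laps, and
$|(f^N_{\vec\sigma})'(x)|\ge\lambda_j(f)\beta^k$. Hence
$S_t(U)\le4\lambda_j(f)^{-1}(2/\beta)^k$.

Take $\bar\lambda\in(\lambda,\Lambda_*)$. By the definition of $\Lambda_*$,
each of these bounds is at most $C\bar\lambda^{-N}$, with $C$ independent of
$x$ and $N$. This proves the claim.

\smallskip
Fix such an $N$. Since $I$ is compact and $S_t(U)$ does not increase when $U$
shrinks, there are $\ve_\lambda\in(0,\ve_0]$ and a partition of $I$ into
intervals $U$ of equal length $\delta$, each satisfying the inequality in
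\eqref{eq:claim} for all $|t|\le\ve_\lambda$. Each boundary value of $g|_U$ is
bounded by the variation of $g$ in the interior of $U$ plus
$\delta^{-1}\int_U|g|\,\D x$. Therefore
\[
 \sum_U\|1_Ug\|_{BV}\le3\|g\|_{BV}+2\delta^{-1}\|g\|_1\,.
\]
On each lap, $v=1/|(f_t^N)'|$ has a derivative bounded uniformly in $t$.
Changing variables on each lap and applying \eqref{eq:leibniz} to $1_Ug$, we
obtain
\begin{align*}
 \|\LL_t^Ng\|_{BV}\le\sum_U\sum_{J\text{ lap of }U}\|1_J\,v\,g\|_{BV}
 &\le\sum_US_t(U)\,\|1_Ug\|_{BV}+C\|g\|_1\\
 &\le\lambda^{-N}\|g\|_{BV}+C\|g\|_1\,.
\end{align*}
Since $\LL_t$ does not increase the $L^1$ norm, iterating and summing a
geometric series proves the lemma when $N$ divides $n$. The general case
follows from $\|\LL_tg\|_{BV}\le C\|g\|_{BV}$.\qed

\end{document}
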